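\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cp}{{\mathbb C}{\mathbb P}}
\newcommand{\rp}{{\mathbb R}{\mathbb P}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\MVol}{\operatorname{MVol}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\re}{\operatorname{Re}}
\renewcommand{\setminus}{\smallsetminus}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{exa}[lem]{Example}

\begin{document}
\title{Classification of Harnack surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Amoebas of maximal volume}

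The amoeba of a subvariety of $(\C^\times)^n$ is its image under
$$
\Log(z_1,\dots,z_n)=(\log|z_1|,\dots,\log|z_n|)\,.
$$
The amoeba of a plane curve with Newton polygon $\Delta$ has area at most
$\pi^2\Area(\Delta)$, see \cite{PR}. By a theorem of Mikhalkin and
Rullg\aa rd \cite{MR}, equality holds exactly for translates of the
(possibly singular) simple Harnack curves of \cite{M1}. We will call them
\emph{Harnack curves}.

The inequality extends to any variety $V$ of dimension $k$ in
$T=(\C^\times)^{2k}$. Let $\alpha(V)$ be the number of points in which $V$
meets a generic translate of its complex conjugate. For a plane curve,
$\alpha=2\Area(\Delta)$. Mikhalkin \cite{M2} proved that the volume of the
amoeba, counted with multiplicity, satisfies
\begin{equation}\label{mvol}
\MVol(V)\le \pi^{2k}\alpha(V)\,.
\end{equation}
He called $V$ \emph{multiHarnack} in the case of equality, noted that generic
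linear spaces are multiHarnack, and asked whether there are examples of higher
degree. In this paper we find all real multiHarnack varieties of dimension two.

\subsection{Harnack surfaces}

For a real surface $V\subset(\C^\times)^4$, Nisse \cite{N1,N2} showed that
\begin{equation}\label{vol}
\Vol(\Log V)\le \frac{\pi^4}{4}\,\alpha(V)\,,
\end{equation}
with equality if and only if $V$ is multiHarnack. He named the extremal
surfaces \emph{Harnack surfaces} and discovered that they are Hadamard, that
is, coordinatewise, products of two curves.

For example, a generic real line in $\cp^4$ meets the five coordinate
hyperplanes in some cyclic order. Its Hadamard square is a plane, and is
Harnack. The product of two lines whose cyclic orders are related as a
pentagon and a pentagram is a quadric, and is also Harnack. The second example
is from \cite{N2}, where it is extended to certain rational curves of higher
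degree and where the so-called flat Harnack surfaces are classified.

It has remained unknown which pairs of curves occur in general. Section 13 of
\cite{N2} lists several related problems. One is whether the Jacobian of the
amoeba map can vanish at a pair of non-real points of the curves; this was
open already for rational curves. Another is whether there are smooth examples
of higher genus. A third concerns maximality of the real part.

\subsection{Polygons in $\Z^4$}

A curve in $(\C^\times)^4$ has no Newton polygon. But if all its points at
infinity lie on one oval, then their directions, taken in cyclic order, are
the edges of a closed skew polygon in $\Z^4$. The answer is given in terms of
these polygons.

We prove in Theorem \ref{main} that there are exactly three kinds of Harnack
surfaces. Those of the first kind are families of translates of one plane
Harnack curve, parametrized by another. The others are made of M-curves with
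all points at infinity on one oval. The product of two such curves is Harnack
when every nonzero linear function rises and falls exactly once along at least
one of the two polygons. The square of one such curve is Harnack when every
nonzero linear function rises and falls once or twice along its polygon. The
genus and the moduli of the curves play no role in these conditions, and every
M-curve occurs.

For surfaces of the last two kinds we also determine all fibers of the
parametrized amoeba map, show that the Jacobian mentioned above does not
vanish, and compute the volume. Section \ref{sTop} treats maximality and gives
a smooth square of genus one. Surfaces that are not real are not considered.

\section{Preliminaries}

\subsection{The difference map}\label{sDiff}

Throughout, $V\subset T=(\C^\times)^{2k}$ is an irreducible $k$-dimensional
variety that is \emph{real}, meaning $\overline V=V$. Then $\alpha=\alpha(V)$
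is the degree of
$$
\delta:V\times V\to T\,,\qquad \delta(z,z')=z/z'\,.
$$
We always assume $\alpha>0$. In particular, the stabilizer of $V$ in $T$ is
finite, and no nonzero linear function of $\log z$ is locally constant on $V$.

Let $S\subset T$ be the unit torus. Note that $\delta(z,z')\in S$ if and only
if $\Log z=\Log z'$. We use two facts from \cite[Section 2.2]{M2}. First,
$\MVol(V)/\pi^{2k}$ is the average over $u\in S$ of the number of points
$z\in V$ with $z/\bar z=u$. Second, the proper map $\Log|_V$ has degree zero.

By the first fact, $V$ is multiHarnack if and only if
\begin{equation}\label{H}
\delta^{-1}(u)\subset\{(z,\bar z)\}\quad\text{for almost all $u\in S$}\,.
\end{equation}
The right-hand side of the inclusion is the real locus of the involution
$(z,z')\mapsto(\bar z',\bar z)$, while $S$ is the real locus of
$u\mapsto1/\bar u$. Thus \eqref{H} is a generic version of being real fibered
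in the sense of \cite{KS}. By the inverse function theorem it implies, for
smooth points $z,z'$,
\begin{equation}\label{H'}
\Log z=\Log z'\,,\quad d\delta(z,z')\text{ invertible}
\quad\Longrightarrow\quad z'=\bar z\,.
\end{equation}

At a regular point $z$ of $\Log|_V$, the tangent space in logarithmic
coordinates is $\{\xi+iR_z\xi\}$, where $\xi\in\R^{2k}$ and $R_z^2=-1$. The
sign of the Jacobian is the orientation defined by the complex structure
$R_z$, and $R_{\bar z}=-R_z$. Applying \eqref{H'} to $(z,z')$ and to
$(z,\bar z')$ gives Lemma 2.7 of \cite{N2}: for regular points in the same
fiber of a multiHarnack variety,
\begin{equation}\label{pair}
\begin{aligned}
\det(R_z-R_{z'})&=0\quad\text{unless $z'=\bar z$}\,,\\
\det(R_z+R_{z'})&=0\quad\text{unless $z'=z$}\,.
\end{aligned}
\end{equation}
Both kernels are $R_z$-invariant. The second line shows that distinct points
of a fiber have distinct $R_z$. Hence the stabilizer of a multiHarnack variety
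is trivial. For $k=1$, \eqref{pair} shows that generic fibers are
$\{z,\bar z\}$, so by \cite{MR} a real curve is multiHarnack if and only if it
is Harnack.

\subsection{Punctures and polygons}

Let $X$ be a smooth compact connected real curve and let
$f:X\dashrightarrow T$ be a nonconstant real rational map. The zeros and poles
$t_j$ of its coordinates will be called \emph{punctures}. Their removal is
denoted by a circle, as in $X^\circ$. The vector $u_j\in\Z^{2k}$ of orders of
$f$ at $t_j$ is the \emph{residue} at $t_j$. We have $\sum u_j=0$. For a
linear function $\ell$ on $\R^{2k}$ set
$$
\lambda=\Log\circ f\,,\qquad \omega_\ell=\ell(d\log f)\,.
$$
The form $\omega_\ell$ has residues $\ell(u_j)$ and
$\re\omega_\ell=d(\ell\circ\lambda)$. It is zero if all its residues are zero.
We say that $\ell$ is \emph{generic} if none of them is zero.

The curve $X$ is \emph{dividing} if $X\setminus\R X$ has two components. We
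then denote one of them by $\Sigma$. The components of $\R X$ are called
ovals. An \emph{M-curve} is a dividing curve for which $\Sigma$ has genus zero.

\begin{defn}
We call $(X,f)$ \emph{polygonal} if $X$ is an M-curve and all punctures lie on
one oval $O$. Its \emph{polygon} $P$ is the closed lattice path whose edges
are $u_1,\dots,u_n$, in the cyclic order of the punctures on $O$. We write
$2s_P(\ell)$ for the number of cyclic sign changes in
$\ell(u_1),\dots,\ell(u_n)$, with zeros deleted.
\end{defn}

Note that $s_P(\ell)=0$ only if $\ell$ is constant on $P$.

\subsection{Zeros of logarithmic forms}

Let $X$ be any dividing curve and suppose $\omega_\ell\ne0$. By a \emph{site}
we mean either an oval containing a pole of $\omega_\ell$, or a pole in
$\Sigma$. Let $\mu$ be the number of sites, let $2s$ be the total number of
sign changes of the residues along all ovals, and let $\gamma$ be the genus of
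$\Sigma$. Define
$$
\rho(\ell)=2\gamma+\mu+s-2\,.
$$
Residues of both signs occur, so $\mu+s\ge2$. For a polygonal curve,
$\rho=s_P-1$. The following count is familiar from the theory of Harnack
curves, cf.\ \cite{KO,Kr}.

\begin{lem}\label{zeros}
The form $\omega_\ell$ has at most $\rho(\ell)$ zeros in $\Sigma$, counted
with multiplicity.
\end{lem}

\begin{proof}
Suppose there are $b$ ovals, $b_0$ of them without poles, and $n$ real poles.
Then $X$ has genus $2\gamma+b-1$ and there are $\mu-b+b_0$ poles in $\Sigma$.
So the total number of zeros on $X$ is $4\gamma-4+n+2\mu+2b_0$. The function
$\ell\circ\lambda$ has at least two critical points on every oval without
poles, and at least one between any two consecutive poles of the same sign.
This gives $2b_0+n-2s$ real zeros. At most $2\rho$ zeros remain, and the
non-real ones come in conjugate pairs.
\end{proof}

\section{Varieties with admissible polygons}

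\subsection{Fibers of the amoeba map}

The construction works in any dimension. Let $(X_i,f_i)$ be polygonal curves
in $T$ with polygons $P_i$, and let $m_i$ be positive integers with
$\sum m_i=k$.

\begin{defn}
The collection $(P_i,m_i)$ is \emph{admissible} if for every $\ell\ne0$ there
is an $i$ with
$$
1\le s_{P_i}(\ell)\le m_i\,.
$$
\end{defn}

Extend $f_i$ multiplicatively and $\lambda_i$ additively to divisors. For
$c\in(\R^\times)^{2k}$ consider
\begin{equation}\label{F}
F:W=\prod\Sym^{m_i}X_i^\circ\to T\,,\qquad F\big((D_i)\big)=c\prod f_i(D_i)\,,
\end{equation}
and set $H=\Log\circ F$. Replacing some of the $k$ points by their conjugates
does not change $H$. We call this a \emph{partial conjugation}. Let
$$
Y=\prod\Sym^{m_i}\Sigma_i^\circ\ \subset\
\overline Y=\prod\Sym^{m_i}\overline\Sigma_i^{\,\circ}\ \subset\ W\,.
$$
Every point of $W$ has exactly one partial conjugate in $\overline Y$.

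\begin{thm}\label{suff}
If the collection is admissible, then $H$ is injective on $\overline Y$ and
has no critical points in $Y$. The map $F$ is birational onto a real
multiHarnack variety.
\end{thm}

For symmetric powers of a real line the fibers were found in \cite{N1}, and
for some products of a line with a rational curve in \cite{N2}. Linear systems
on M-curves with few non-real zeros, such as our $\{\omega_\ell\}$, have been
studied in \cite{MO,KSi}.

\subsection{Chords of the amoeba}

\begin{lem}\label{chord}
Let $(X,f)$ be polygonal and let $D,D'$ be effective divisors of degree $m$
supported in $\overline\Sigma^{\,\circ}$. There is a subspace
$N\subset\R^{2k}$ such that no $\ell$ with $1\le s_P(\ell)\le m$ vanishes on
$N$, and $N$ is spanned by $2m$ vectors. If $D\ne D'$, one of these vectors
may be taken to be $\lambda(D)-\lambda(D')$.
\end{lem}

\begin{proof}
Choose a homeomorphism $O\cong\rp^1$ and a positive binary form $B_0$ of
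degree $2m$. Let $\mathcal U$ be the space of functions $B/B_0$ on $O$, where
$B$ is any real binary form of degree $2m$. Let $N$ be the image of
$$
\mathcal U\ni\varphi\longmapsto\sum\varphi(t_j)\,u_j\,.
$$
Since $\dim\mathcal U=2m+1$ and $1\mapsto0$, it is spanned by $2m$ vectors, one
of which may be the image of any given nonconstant $\varphi$. If
$1\le s_P(\ell)\le m$, then some $\varphi\in\mathcal U$ has the sign of
$\ell(u_j)$ at $t_j$ whenever $\ell(u_j)\neq0$. Hence $\ell$ does not vanish on
$N$. For $D\ne D'$ it remains to make the choices so that
$\lambda(D)-\lambda(D')$ is the image of a nonconstant $\varphi$.

Cancel the common points of $D$ and $D'$, leaving divisors of degree $m'$,
where $1\le m'\le m$. Let $\eta$ be the differential of the third kind on $X$
with imaginary periods and residue divisor $D+\overline D-D'-\overline{D'}$.
It is unique, hence real. Set $G=\re\int\eta$. Green's formula gives
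\begin{equation}\label{green}
\sum G(t_j)\,u_j=2\big(\lambda(D)-\lambda(D')\big)\,.
\end{equation}

Since $\Sigma$ has genus zero, the periods of $\eta$ in $\Sigma$ are generated
by loops around the poles and loops along the ovals. They lie in $2\pi i\Z$,
because $\eta$ is real on the ovals and its residues at real poles are even.
Therefore $Q=\exp\int\eta$ is a nonconstant meromorphic function on
$\overline\Sigma$ that maps every oval into a ray $e^{i\theta}[0,\infty]$. We
normalize it so that $|Q|=e^G$ and $Q(O)\subset[0,\infty]$.

Now sew up each oval other than $O$ as follows. Cut it at a point where $|Q|$
is smallest. Identify two points of the resulting segment if $|Q|$ takes the
same value at both and no smaller value between them. As $|Q|$ is piecewise
strictly monotone, this is a noncrossing identification, and it folds the oval
into a finite tree. Thus $\overline\Sigma$ becomes a closed disk with boundary
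$O$. Each edge of a tree comes from one increasing and one decreasing arc, so
its two sides are mapped to opposite sides of the ray.

Double this disk along $O$ and extend $Q$ by conjugation. We get a map
$S^2\to\cp^1$ that is an orientation-preserving local homeomorphism outside a
finite set, that is, a branched covering. Counting its zeros, we see that it
has degree $2m'$.

Let $\Psi$ be an orientation-preserving homeomorphism of $\cp^1$ that commutes
with conjugation, takes $[0,\infty]$ into $\R$, and agrees with $\frac12\log$
at the finitely many points $Q(t_j)$. Pull the complex structure back by
$\Psi\circ Q$. The doubled disk becomes $\cp^1$, the oval $O$ becomes $\rp^1$,
and $\varphi=\Psi\circ Q$ becomes a real rational function of degree $2m'$
without real poles. Multiplying its numerator and denominator by a positive
form, we write it as $B/B_0$ with $\deg B_0=2m$ and $B_0>0$. Since
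$\varphi(t_j)=G(t_j)/2$, the lemma follows from \eqref{green}.
\end{proof}

\subsection{Proof of Theorem \ref{suff}}

Suppose $H$ takes the same value at distinct points $(D_i)$ and $(D_i')$ of
$\overline Y$. Let $N_i$ be the subspaces given by Lemma \ref{chord}. Together
they are spanned by $2k$ vectors. Among these are the vectors
$\lambda_i(D_i)-\lambda_i(D_i')$ with $D_i\ne D_i'$, which add up to zero. So
some $\ell\ne0$ vanishes on all $N_i$, contrary to admissibility.

If $(D_i)\in Y$ is critical, then some $\ell\ne0$ vanishes on the image of
$dH$. This means that for each $i$ the form $\omega_{i,\ell}$ vanishes on the
divisor $D_i$. But for some $i$ this form is nonzero and, by
Lemma \ref{zeros}, has at most $m_i-1$ zeros in $\Sigma_i$.

It follows that the closure $V$ of $F(W)$ has dimension $k$ and that its
amoeba has positive volume. So $\alpha>0$. For almost all $u\in S$ every point
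of $\delta^{-1}(u)$ has the form $(F(y),F(y'))$. Since $H(y)=H(y')$, the point
$y'$ is a partial conjugate of $y$. If it is obtained by conjugating fewer
than $k$ points, then $u$ depends on these points alone, and so lies in a set
of real dimension at most $2k-2$. This proves \eqref{H}. Finally, a nontrivial
partial conjugation changes the value of $F$ at a generic point, so $F$ is
birational. \qed

\subsection{Examples}\label{sEx}

Let $k=2$. We call a pair $P_1,P_2$ admissible if it is so with $m_1=m_2=1$,
and a single polygon admissible if it is so with $m=2$.

Any pentagon that spans $\R^4$ is admissible. It forms an admissible pair with
the corresponding pentagram, because two edges that are not adjacent in one of
them are adjacent in the other. These give the plane and the quadric from the
Introduction.

The number of edges is not bounded. Any closed lattice polygon whose edges are
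positive multiples of the vectors $(\cos\phi,\sin\phi,\cos2\phi,\sin2\phi)$,
for five or more distinct angles $\phi$ in cyclic order, is admissible. To get
admissible pairs, take strictly convex polygons in two complementary planes,
move their vertices to nearby rational points of $\R^4$, and clear
denominators.

Every lattice polygon comes from a rational curve $f(t)=\prod(t-t_j)^{u_j}$,
with arbitrary real $t_1<\dots<t_n$. Now let $X$ be any M-curve of genus
$g>0$. Choose $n$ consecutive disjoint arcs on an oval, and a generic
effective divisor $D_j$ of degree $g$ on the $j$th arc. The real Abel map is
open near $D_j$, so after a perturbation all classes $D_j-D_1$ are torsion. Let
$\varphi_j$ be real functions with divisors $d\,(D_j-D_1)$, for a common
$d>0$. The polygon of $\prod\varphi_j^{u_j}$ is a dilate of the given one with
subdivided edges. This does not affect admissibility. Thus every M-curve
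occurs in Theorem \ref{suff}.

\section{Splitting of a Harnack surface}\label{sSplit}

In this section $k=2$ and $V$ is multiHarnack.

\subsection{The two curves}

By a \emph{splitting} of a smooth germ of $V$ we mean holomorphic coordinates
$(p,q)$ in which $\log z=\Phi_1(p)+\Phi_2(q)$.

\begin{lem}\label{bol}
The curves $\Phi_1,\Phi_2$ of a splitting are unique up to order and opposite
translations.
\end{lem}

\begin{proof}
We use Bol's bound \cite{BB}: for $d$ holomorphic functions $x_i$ on a surface
with pairwise independent differentials, the space of relations
$\sum g_i(x_i)\,dx_i=0$ has dimension at most $(d-1)(d-2)/2$.

Suppose $\Phi_1(p)+\Phi_2(q)=\Phi_3(p')+\Phi_4(q')$, and work near a generic
point. Since no nonzero linear function of $\log z$ is constant, this identity
gives four independent relations. So two of the four foliations coincide, say
$p'=p$. The curve $\Phi_2$ does not lie in a line, as the stabilizer of $V$ is
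finite. Hence $(\Phi_1-\Phi_3)(p)+\Phi_2(q)=\Phi_4(q')$ gives at least two
independent relations. So $q'$ is a function of $q$, and
$\Phi_1-\Phi_3=\Phi_4-\Phi_2$ is constant.
\end{proof}

The next statement is a form of Nisse's structure theorem. We include a proof.
Its local part is taken from \cite[Theorem 4.2]{N2}.

\begin{prop}\label{split}
There are real curves $(X_i,f_i)$ such that $V$ is the birational image of a
map \eqref{F}, with $W=X_1^\circ\times X_2^\circ$ or $W=\Sym^2X^\circ$. The
fiber of $H$ through a generic point consists of its four partial conjugates.
\end{prop}

\begin{proof}
Over a small ball around a generic point $x$ of the amoeba, $\Log|_V$ is a
trivial covering. Its degree is zero, so it has sheets $\log a=x+i\theta$ and
$\log b=x+i\theta'$ of opposite signs. Conjugation preserves signs, because
$R$ and $-R$ define the same orientation of $\R^4$. Hence $b\ne a,\bar a$. By
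\eqref{pair}, the spaces
$$
E_1=\ker(R_a+R_b)\,,\qquad E_2=\ker(R_a-R_b)
$$
are nonzero. They are $R_a$-invariant and meet in zero, so they are
complementary planes.

The differential of $\Theta_1=(\theta-\theta')/2$ equals $R_a$ on $E_1$ and
zero on $E_2$. For $\Theta_2=(\theta+\theta')/2$ it is the other way around.
Thus $\Theta_i$ is a submersion onto a surface with tangent plane $E_i$. Let
$p$ and $q$ be the points of these two surfaces; together they are local
coordinates on the ball. Then $E_1$ depends on $p$ only and $E_2$ on $q$ only.
Since $\partial_px\in E_1$ and $\partial_qx\in E_2$, the mixed derivatives of
$x$ lie in $E_1\cap E_2=0$. So $x=x_1(p)+x_2(q)$. The surfaces
$\Phi_i=x_i+i\Theta_i$ have complex tangent lines, hence are holomorphic
curves, and
$$
\log a=\Phi_1+\Phi_2\,,\qquad \log b=\overline\Phi_1+\Phi_2\,.
$$
By Lemma \ref{bol}, the unordered pair $E_1,E_2$ does not depend on $b$. This
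leaves two possibilities for $R_b$, hence for $b$. So a generic fiber of
$\Log|_V$ has at most four points.

The algebraic set $\{t\in T\mid t\exp\Phi_1\subset V\}$ contains $\exp\Phi_2$.
It has dimension one, since otherwise the stabilizer of $V$ would be infinite.
So $\exp\Phi_2$ lies on an irreducible algebraic curve $C_2$, and similarly
$\exp\Phi_1\subset C_1$. The product $C_1C_2$ is dense in $V$.

Compare the splitting $\overline\Phi_1+\Phi_2$ at a generic $b$ with one
coming from $C_1C_2$. Lemma \ref{bol} gives $c\in T$ such that
$$
(\overline C_1,C_2)=(c\,C_1,c^{-1}C_2)\quad\text{or}\quad
(\overline C_1,C_2)=(c\,C_2,c^{-1}C_1)\,.
$$
In the first case $c$ stabilizes $V$, so $c=1$. In both cases
$\overline C_1=C_1$. Using $\bar b$ we get $\overline C_2=C_2$. Let $f_i$ be
the normalization of $C_i$.

By Lemma \ref{bol} again, the map $f_1f_2$ is birational unless $C_2=c\,C_1$.
In that case $c$ is real, since $c/\bar c$ stabilizes $V$, and the map is
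birational on the symmetric square. The four partial conjugates of a generic
point of $W$ are distinct, so they exhaust its fiber.
\end{proof}

\subsection{Critical points}

From now on $\dim$ is the real dimension of a semialgebraic set. Let
$W'\subset W$ be the set of pairs in which neither point is real.

\begin{lem}\label{crit}
The critical set of $H$ in $W'$ has dimension at most $2$.
\end{lem}

\begin{proof}
Otherwise it contains a smooth real hypersurface $Z$. Near a generic point of
$Z$, the map $F$ is an isomorphism onto an open part of the smooth locus of
$V$, and the four partial conjugates are distinct. So we may regard $Z$ as
lying in an open set $U\subset V$ on which $\Log$ is generically injective.

A point $z$ is critical when its logarithmic tangent plane meets the conjugate
plane nontrivially, that is, when $d\delta(z,\bar z)$ is degenerate. So, after
shrinking $Z$, the totally real threefold $\{(z,\bar z)\mid z\in Z\}$ is Zariski
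dense in a component $E$ of the ramification divisor of $\delta$. We work near
a generic point of this threefold, with the real structures of
Section \ref{sDiff}. Let $r$ be the complex rank of $\delta|_E$.

If $r=3$, then in suitable real coordinates $\delta$ is
$(\pm x_1^e,x_2,x_3,x_4)$ with $e\ge2$. This map sends some non-real regular
points to real points, contrary to \eqref{H'}. The fiber of $\delta$ over $u$
is isomorphic to $V\cap uV$, which is at most a curve for $u\ne1$. Hence $r=2$.

Thus $\delta|_E$ is locally a real submersion onto a surface. Its fibers over
the real points $u$ of this surface project to holomorphic disks
$K_u\subset U$. They depend on two real parameters and cover an open part of
$Z$. The involution $z\mapsto u\bar z$ preserves $K_u$ and $\Log$, and fixes
only a real curve in $K_u$. By generic injectivity, the union of the disks has
no interior.

The map from the total space of the disks to $U$ therefore has rank $3$, and
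locally all $K_u$ lie in $Z$. A real hypersurface contains at most one germ of
a smooth complex curve through a given point. So each disk occurs for
infinitely many $u$. Its Zariski closure $K$ satisfies $K=u\overline K$ for all
these $u$, and hence is a coset of a one-dimensional subtorus. There are
countably many subtori, so the cosets of one of them cover a Zariski dense
subset of $V$. This subtorus stabilizes $V$, a contradiction.
\end{proof}

\begin{lem}\label{fib}
The fibers of $H$ have dimension at most $1$.
\end{lem}

\begin{proof}
A surface in a fiber of $\Log|_V$ would be totally real, hence Zariski dense in
$V$. A generic pair of its points would violate \eqref{H'}. So a surface in a
fiber of $H$ must have an open part lying on one of the finitely many complex
curves contracted by $F$. The same applies to the image of this part under
conjugation of one of the two points. But a germ that is holomorphic in both
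$(p,q)$ and $(\bar p,q)$ has $p$ or $q$ constant, and such curves are not
contracted.
\end{proof}

Let $J(p,q)$ be the Jacobian of $\lambda_1(p)+\lambda_2(q)$, where
$\lambda_1=\lambda_2$ for a symmetric square. By Lemma \ref{crit}, it does not
change sign on any component of $(X_1\setminus\R X_1)\times(X_2\setminus\R X_2)$.
It does change sign when one point is conjugated. Hence \emph{both curves are
dividing}, and $Y\subset W$ is defined as before.

\begin{prop}\label{almost}
The Jacobian of $H$ does not change sign on $Y$, and the set
$$
\mathcal D=\{(y,y')\in Y\times Y\mid y\ne y',\ H(y)=H(y')\}
$$
has dimension at most $3$.
\end{prop}

\begin{proof}
The first claim has just been proved. By Proposition \ref{split}, $H$ is
generically injective on $Y$. So in each pair from $\mathcal D$ at least one
point is critical. Now apply Lemmas \ref{crit} and \ref{fib}.
\end{proof}

\section{Classification}

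\subsection{Cycles going to infinity}

Let $X$ be dividing and $\ell$ generic. A \emph{positive cycle} in
$\Sigma^\circ$ is either a loop, or an arc joining two punctures at which
$\ell\circ\lambda\to+\infty$. \emph{Negative cycles} are defined in the same
way with $-\infty$. The intersection number of a positive and a negative cycle
is well defined.

\begin{lem}\label{rank}
This pairing has rank at least $\rho(\ell)$.
\end{lem}

\begin{proof}
Let $\mu_\pm$ be the numbers of sites with punctures of each sign. We list
four groups of positive cycles, each with as many negative partners.
\begin{enumerate}
\item Take $\mu_+-1$ positive arcs from one site to the others. The partners
are loops around those other sites.
\item Take $2\gamma$ standard loops on the handles. They are their own
partners.
\item On an oval with $2\sigma>0$ sign changes, choose punctures
$a_1,b_1,\dots,a_\sigma,b_\sigma$ of alternating signs, with $a_i$ positive.
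Take the $\sigma-1$ arcs $a_ia_{i+1}$ running along the oval. The partners are
the arcs $b_ib_{i+1}$.
\item Take $\mu_--1$ loops around sites, with negative arcs as partners, as in
the first group with the roles exchanged.
\end{enumerate}
A loop around a site pairs trivially with all loops and with the third group.
The second and third groups pair trivially with each other. So the
intersection matrix is block triangular. Its diagonal blocks are invertible;
the third one is bidiagonal with entries $\pm1$. If $\nu$ ovals have punctures
of both signs, then $\mu_++\mu_-=\mu+\nu$, and the size of the matrix is
$(\mu+\nu-2)+2\gamma+(s-\nu)=\rho$.
\end{proof}

We return to the surface of Section \ref{sSplit}. Lemma \ref{zeros} bounds the
number of zeros by $\rho$, so information about critical points alone gives no
upper bound for $\rho$. Such a bound comes from the fact that $Y$ is nearly
embedded in $\R^4$.

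\begin{prop}\label{rho}
For every generic $\ell$ we have $\rho_1(\ell)\,\rho_2(\ell)=0$ in the case of
a product, and $\rho(\ell)\le1$ in the case of a symmetric square.
\end{prop}

\begin{proof}
Let $a,b$ be positive cycles and $a',b'$ negative cycles. In the case of a
product, $a,a'$ lie on the first curve and $b,b'$ on the second. The surfaces
$Z=a\times b$ and $Z'=a'\times b'$ map to $Y$. Their intersection number is, up
to sign,
\begin{equation}\label{int}
(a\cdot a')(b\cdot b')\qquad\text{or}\qquad
(a\cdot a')(b\cdot b')-(a\cdot b')(b\cdot a')
\end{equation}
in the two cases. By Lemma \ref{rank}, it suffices to show that it vanishes.

The function $\ell\circ H$ is proper and bounded below on $Z$, and proper and
bounded above on $Z'$. So $H(Z)$ and $H(Z')$ can meet only in compact parts of
$Z$ and $Z'$. By Proposition \ref{almost} and Lemma \ref{crit}, after a generic
perturbation of these parts the fourfold $Z\times Z'$ misses $\mathcal D$, and
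$Z$ meets $Z'$ transversally at regular points of $H$. Since the Jacobian does
not change sign,
$$
Z\cdot Z'=\pm\,H(Z)\cdot H(Z')\,.
$$
Now translate $H(Z)$ in a direction in which $\ell$ increases. The
intersections stay in a compact set and eventually disappear. Hence
\eqref{int} is zero.
\end{proof}

\subsection{The three kinds of Harnack surfaces}

\begin{thm}\label{main}
Let $V\subset T=(\C^\times)^4$ be an irreducible real surface with
$\alpha(V)>0$. Then equality holds in \eqref{vol}, or equivalently in
\eqref{mvol}, if and only if $V$ is the closure of one of the following.
\begin{enumerate}
\item[\textup{I.}] A product $C_1C_2$ of real curves, where $C_2$ is a Harnack
curve in a two-dimensional subtorus $T_2$, and $C_1$ projects birationally
onto a Harnack curve in $T/T_2$.
\item[\textup{II.}] A product of two polygonal curves such that, for every
$\ell\ne0$, either $s_{P_1}(\ell)=1$ or $s_{P_2}(\ell)=1$.
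\item[\textup{III.}] A real translate of the square of a polygonal curve such
that $s_P(\ell)\in\{1,2\}$ for every $\ell\ne0$.
\end{enumerate}
\end{thm}

\subsection{Proof}

We first recall from \cite{N2} why the two equalities are equivalent. A
generic fiber of $\Log|_V$ has equally many points of both signs, and
conjugation acts on it freely, preserving signs. So the number of its points
is divisible by $4$, and equality in \eqref{vol} forces equality in
\eqref{mvol}. The converse follows from Proposition \ref{split}.

Surfaces of types II and III are multiHarnack by Theorem \ref{suff}.

Next, suppose that $F=f_1f_2$ is birational and that $C_2$ lies in a
two-dimensional subtorus $T_2$. Let $C_1$ project onto a curve
$B\subset T/T_2$ with degree $d$. Both the Jacobian of $H$ and the equations
$F(p,q)=uF(p',q')$ are triangular, so
$$
\MVol(V)=d\,\MVol(B)\MVol(C_2)\,,\qquad \alpha(V)=d^2\alpha(B)\,\alpha(C_2)\,.
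$$
By \eqref{mvol}, $V$ is multiHarnack if and only if $d=1$ and both $B$ and
$C_2$ are Harnack. In type I the map $F$ is birational, since a Harnack curve
has trivial stabilizer. So these surfaces are multiHarnack.

Now let $V$ be any real multiHarnack surface, presented as in
Proposition \ref{split}. The residues of $f_1$ and $f_2$ together span $\R^4$,
and those of each curve span at least a plane. If the residues of $f_2$ span
only a plane, then $C_2$ lies in a real coset of a two-dimensional subtorus.
After opposite real translations of the two curves, the previous paragraph
shows that $V$ has type I. Two cases remain.

\medskip\noindent
\emph{A product, with the residues of each curve spanning at least three
dimensions.} Choose $q\in\Sigma_2^\circ$ with $J(\,\cdot\,,q)\not\equiv0$, and
let $L\subset\R^4$ be the image of $d\lambda_2$ at $q$. It is a plane. For all
$\ell$ in a dense subset of $L^\perp$, the form $\omega_{2,\ell}$ is nonzero
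and vanishes at $q$. The forms close to it also have a zero in $\Sigma_2$. So
the generic $\ell'$ close to such an $\ell$ satisfy $\rho_2(\ell')\ge1$ by
Lemma \ref{zeros}, and then $\rho_1(\ell')=0$ by Proposition \ref{rho}.

Thus $\Sigma_1$ has genus zero and at most two sites. Suppose there are two.
Then, for each of these $\ell'$, the residues have one sign on the first site
and the opposite sign on the second. Change the signs of the vectors $u_j$ on
the second site. Passing to the limit, we see that no $\ell\in L^\perp$ takes
opposite signs on two of the resulting vectors. So they span at most a line in
$\R^4/L$, and $\omega_{1,\ell}=0$ for some nonzero $\ell\in L^\perp$. This
contradicts $J(\,\cdot\,,q)\not\equiv0$.

Hence there is one site. It is an oval, because both signs occur on it. So the
first curve is polygonal and, by symmetry, so is the second. We have also found
generic functionals with $s_{P_2}\ge2$ and, likewise, with $s_{P_1}\ge2$.

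Proposition \ref{rho} is the condition of type II for generic $\ell$. Suppose
this condition fails for some $\ell\ne0$. Each $s_{P_i}(\ell)$ is then $0$ or
at least $2$, and they are not both $0$. The inequality $s_{P_i}\ge2$ survives
small perturbations of $\ell$. If $s_{P_i}(\ell)=0$, we perturb $\ell$ in the
direction of a functional with $s_{P_i}\ge2$. In either case we reach a
generic functional with $s_{P_1},s_{P_2}\ge2$, which is impossible.

\medskip\noindent
\emph{A symmetric square.} Here the residues span $\R^4$, and
Proposition \ref{rho} gives $\gamma=0$ and $\mu+s\le3$ for all generic $\ell$.
Choose a residue vector for each puncture in $\overline\Sigma$. The relation
$\sum u_j=0$ is a linear relation among these vectors with coefficients $1$
and $2$.

If $\mu=3$, then always $s=0$, so the residues at each site lie on a ray. This
leaves at most three dimensions, a contradiction.

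If $\mu=2$, let $w$ and $-w$ be the contributions of the two sites to the
relation. If neither site has all its residues in $\R w$, then a general
$\ell$ with $\ell(w)=0$ changes sign on both, and so do its perturbations. If
one site has all its residues in $\R w$, then the residues at the other span
$\R^4$, and we may prescribe alternating signs on four of them. Either way
$s\ge2$ for some generic $\ell$, again a contradiction.

So $\mu=1$, the curve is polygonal, and $s_P\le2$ for generic $\ell$, hence for
all $\ell$. Since $P$ spans $\R^4$, the surface has type III. \qed

\section{Volume and topology}\label{sTop}

\subsection{The amoeba}

Let $A(P)=\frac12\sum_{i<j}u_i\wedge u_j$ be the area bivector of a polygon.
We identify $\Lambda^4\Z^4$ with $\Z$.

\begin{coro}
For a Harnack surface of type \textup{II} or \textup{III}, every fiber of $H$
is one orbit of partial conjugations, and all critical points of $H$ are pairs
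with a real point or, in type \textup{III}, pairs of conjugate points. The
volume of the amoeba is
$$
\pi^4\,|A(P_1)\wedge A(P_2)|\qquad\text{or}\qquad
\frac{\pi^4}{2}\,|A(P)\wedge A(P)|\,,
$$
respectively.
\end{coro}

\begin{proof}
The first two claims follow from Theorem \ref{suff}, since partial
conjugations are local diffeomorphisms of $X_1^\circ\times X_2^\circ$. In type
III we also need pairs $\{p,p\}$; those with $p$ non-real lie in $Y$ or
$\overline{\vphantom{Y^1}Y'}$, where $Y'=Y$ and the bar denotes complex
conjugation, so they are regular.

The volume equals $|\int_Y\det dH|$. On a holomorphic curve, $d\Log\wedge d\Log$
equals the same expression in the arguments. The argument of $f$ is constant
on ovals without punctures, and along $O$ it jumps by $\pm\pi u_j$ at $t_j$,
with a common sign. By Stokes' formula the area bivector of $\lambda(\Sigma)$
is $\pm\pi^2A(P)$. Multiplying the two bivectors gives the result.
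\end{proof}

For a pentagon whose edges generate $\Z^4$ we get $\pi^4/4$. Its product with
the pentagram gives $\pi^4$.

\subsection{Maximality}

A real variety is \emph{maximal} if its real and complex loci have the same
total $\Z/2$ Betti number.

\begin{coro}
For types \textup{II} and \textup{III}, the surface $W$ is maximal. If no two
edges point in opposite directions (one edge from each polygon, in type
\textup{II}), then $W$ is the normalization of $V$.
\end{coro}

\begin{proof}
For a polygonal curve of genus $g$ with $n$ punctures, both $X^\circ$ and its
real part have total Betti number $2g+n$. This settles the case of a product.
For $\Sym^2X^\circ$ the total Betti number is $1+\binom{2g+n}2$. The real part
has one component containing the conjugate pairs, which contributes $1+g$. The
products of two different components of $\R X^\circ$ contribute
$\binom n2+2ng+4\binom g2$. The totals agree.

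Under the assumption on edges, $H$ is proper. Thus $F$ is finite and
birational.
\end{proof}

Maximality can fail in type I, because the punctures of $C_1$ need not be real.
The smooth Harnack surface
$$
z_1+z_2=1\,,\qquad z_3=(1+z_1^2)(1-z_4)
$$
is isomorphic to the product of lines with five and three punctures. Its total
Betti number is $15$, while that of its real part is $9$.

\subsection{Example}

We end with a smooth Harnack surface of type III and genus one. Let $X$ be a
real elliptic curve with two ovals, and let $t_j$, $j\in\Z/5$, be the subgroup
of order five of the identity oval. The invertible functions on $X^\circ$
modulo constants form a lattice of rank four. Let $f$ be given by a real basis
of this lattice. Its polygon is a pentagon spanning $\R^4$, so it is
admissible, and it has no opposite edges.

We claim that $F:\Sym^2X^\circ\to T$ is a closed embedding. The functions
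$$
\wp(p-t_j)-\wp(t_1)\,,\qquad \wp(p-t_j)-\wp(t_2)
$$
are invertible on $X^\circ$. Their products over a divisor $D=p+q$ are
therefore constant multiples of monomials in $F(D)$. These two products are
affine coordinates of the unordered pair $\{\wp(p-t_j),\wp(q-t_j)\}$.

Hence $F(D)=F(D')$ implies that $D-D'$ changes sign under the reflection in
each $t_j$. It is then invariant under translations by the subgroup of order
five. Being supported at no more than four points, it is zero. Similarly, a
tangent vector at $D$ is a distribution supported at $p$ and $q$. If it lies
in the kernel of $dF$, it changes sign under all five reflections, and so is
zero. Thus $F$ is a proper injective immersion, and $V\cong\Sym^2X^\circ$ is
smooth.

\end{document}
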